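# A one-lemma proof of the Maurer–Pontil symmetrization inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurer and Pontil bounded the expected uniform deviation of a weakly interacting nonlinear statistic by a Gaussian complexity. We give a short, self-contained proof of their theorem, with their constant and in every dimension. The proof rests on one elementary lemma, obtained by resampling a random term of a sum. It needs no Gaussian comparison theorem, and it proves the corresponding bound for Rademacher complexity as well.

## 1. The theorem

Let $\mathcal U\subseteq\mathbb R^d$ and $f:\mathcal U^n\to\mathbb R$. For $y,y'\in\mathcal U$ put
$$D^k_{yy'}f(x)=f(\dots,x_{k-1},y,x_{k+1},\dots)-f(\dots,x_{k-1},y',x_{k+1},\dots).$$
The seminorms $M_{Lip}(f)$ and $J_{Lip}(f)$ of [1] are
$$M=\max_k\sup_{x,\;y\ne y'}\frac{D^k_{yy'}f(x)}{\|y-y'\|},\qquad 
J=n\max_{k\ne l}\sup_{x,z,z',\;y\ne y'}\frac{D^l_{zz'}D^k_{yy'}f(x)}{\|y-y'\|}.$$
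Difference operators in distinct coordinates commute, so these definitions give:

* **(A)** $f$ is $M$-Lipschitz in each argument.
* **(B)** Every $D^k_{yy'}f$ is $(J/n)$-Lipschitz in each argument $i\neq k$, and does not depend on argument $k$.

Let $X=(X_1,\dots,X_n)$ have independent coordinates in a space $\mathcal X$, not necessarily identically distributed. Let $\mathcal H$ be a finite class of measurable maps $h:\mathcal X\to\mathcal U$. Write $h(X)=(h(X_1),\dots,h(X_n))$ and $\mathcal H(X)=\{h(X):h\in\mathcal H\}$. The quantity to be bounded is
$$\Delta=\mathbb E\max_{h\in\mathcal H}\big[\mathbb Ef(h(X))-f(h(X))\big].$$
As is implicit in [1], $M$ and $J$ are finite and each $f(h(X))$ is integrable.

A random vector $\zeta$ is *symmetric* if $-\zeta$ has the same law. For a symmetric integrable $\zeta$ in $\mathbb R^d$, with independent copies $\zeta_1,\dots,\zeta_n$, and a finite set $Y\subseteq(\mathbb R^d)^n$, put
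$$R_\zeta(Y)=\mathbb E\max_{y\in Y}\sum_{i=1}^n\langle\zeta_i,y_i\rangle\;\ge 0 .$$
This is the Gaussian average $G(Y)$ when $\zeta$ is standard Gaussian. It is the Rademacher average $R(Y)$ when the coordinates of $\zeta$ are independent uniform signs.

**Theorem 1.** *Let $\zeta$ be symmetric and integrable, with $\mathbb E|\langle\zeta,v\rangle|\ge\|v\|$ for all $v\in\mathbb R^d$. Then*
$$\Delta\le 2(2M+J)\,\mathbb E R_\zeta(\mathcal H(X)).$$

A standard Gaussian vector $\gamma$ satisfies $\mathbb E|\langle\gamma,v\rangle|=\sqrt{2/\pi}\,\|v\|$. Taking $\zeta=\sqrt{\pi/2}\,\gamma$ therefore gives exactly the main theorem of Maurer and Pontil [1, Theorem 2]:
$$\Delta\le\sqrt{2\pi}\,(2M+J)\,\mathbb EG(\mathcal H(X)).\tag{1}$$
For $d=1$ we may instead take $\zeta$ to be a uniform sign, and obtain
$$\Delta\le 2(2M+J)\,\mathbb ER(\mathcal H(X)).\tag{2}$$
For $d>1$, (2) holds with an extra factor $\sqrt2$, by Szarek's inequality $\sqrt2\,\mathbb E|\sum_j\varepsilon_jv_j|\ge\|v\|$ for independent uniform signs $\varepsilon_j$ [11].

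### Previous results

For the sample mean, the classical symmetrization inequality is $\Delta\le\frac2n\mathbb ER(\mathcal H(X))$ [5, 6]. Rademacher bounds are also known for U-statistics of identically distributed variables [7].

For general smooth statistics, Maurer [2] proved a Gaussian bound with a large universal constant. He used Talagrand's subgaussian comparison theorem, a consequence of the majorizing measure theorem. That comparison theorem has since been strengthened and given short proofs [3, 4]. It is stated with an unspecified universal constant, so it does not give (1).

The only previous proof of (1) that I know is the original one. It is written out for $d=1$ and has four parts:

1. An explicit decomposition of $f(x)-f(x')$ into averages over subsets, proved by its own induction (Lemma 9 and Appendix D of [1]).
2. Lipschitz estimates for the pieces, converted into Euclidean estimates for auxiliary vectors in $\mathbb R^{2n}$ (Lemmas 8 and 10).
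3. A second induction, which introduces $2n^2$ Gaussian variables and swaps them jointly with sample points.
4. The Slepian–Sudakov–Fernique comparison theorem, which leads back to $G(\mathcal H(X))$.

### What is new

The proof below adds the target process $\sum_i\langle\zeta_i,h(X_i)\rangle$ at the start. Lemma 2 shows that this process can absorb one random sign at the price of an increase in its coefficients. After $n$ applications, only the target process remains.

Of the four parts above, we keep the basic Lipschitz estimate and the idea of treating one coordinate at a time. The subset formula, the auxiliary vectors, the Gaussian array with its joint swaps, and the comparison theorem all disappear. The only inequalities used are Jensen's and the triangle inequality.

To my knowledge, Lemma 2 and the bound (2) are new. For $d=1$, (2) implies (1), because $R\le\sqrt{\pi/2}\,G$. It can be much stronger: for $Y=\{e_1,\dots,e_n\}$ one has $R(Y)\le1$ but $G(Y)\sim\sqrt{2\ln n}$. Related comparisons of Rademacher averages, with unspecified constants, have been derived from the Bednorz–Latała theorem [12, 13].

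Several ingredients are borrowed. The random swaps in Step 1 are standard and appear in [2]. The use of two maximizers in Lemma 2 comes from proofs of the contraction inequality [6, 8, 9], and bounding a norm by $\mathbb E|\langle\zeta,v\rangle|$ follows [9]. Resampling a random term is Stein's exchangeable-pair construction [10]. Adding noise in advance to stabilize a maximum is the idea behind "follow the perturbed leader" [14]. No result from these sources is assumed in the proof.

## 2. The proof

For a finite set $T$ and $v\in\mathbb R^T$, write $\max v=\max_{t\in T}v(t)$.

**Lemma 2 (absorbing a sign).** *Let $V_1,\dots,V_n$ be independent, symmetric, integrable random vectors in $\mathbb R^T$, and let $\varepsilon$ be an independent uniform sign. Let $q_i\ge0$ with $\sum_iq_i\le1$. Suppose $a\in\mathbb R^T$ satisfies*
$$a(s)-a(t)\le\sum_iq_i\,\mathbb E|V_i(s)-V_i(t)|\qquad(s,t\in T).$$
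*Then for every $b\in\mathbb R^T$,*
$$\mathbb E\max\Big(b+\varepsilon a+\sum_i(1-q_i)V_i\Big)\le\mathbb E\max\Big(b+\sum_iV_i\Big).$$

*Proof.* Independently of everything else, choose index $i$ with probability $q_i$, and no index with the remaining probability. In $b+\sum_iV_i$, replace the chosen $V_i$ by an independent copy. The result $Z$ has the same law as $b+\sum_iV_i$. Writing $\mathbb E'$ for expectation given $V_1,\dots,V_n$, we have
$$m:=\mathbb E'Z=b+\sum_i(1-q_i)V_i .$$

For a symmetric real variable $\xi$ and a constant $c$,
$$\mathbb E|c+\xi|=\tfrac12\mathbb E\big(|c+\xi|+|c-\xi|\big)\ge\mathbb E|\xi|.$$
Given $V_1,\dots,V_n$ and the choice of $i$, the difference $Z(s)-Z(t)$ is a constant plus a copy of $V_i(s)-V_i(t)$. So the hypothesis gives $a(s)-a(t)\le\mathbb E'|Z(s)-Z(t)|$ for all $s,t$.

Now let $s$ maximize $m+a$ and let $t$ maximize $m-a$. These points depend only on $V_1,\dots,V_n$, so
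$$\begin{aligned}
\max(m+a)+\max(m-a)&=m(s)+m(t)+a(s)-a(t)\\
&\le\mathbb E'\big[Z(s)+Z(t)+|Z(s)-Z(t)|\big]\le2\,\mathbb E'\max Z .
\end{aligned}$$
Divide by two and take expectations. ∎

*Proof of Theorem 1.* Put $L=2M+J$. We may assume $L>0$, since otherwise $f$ is constant. Every row and every column of the $n\times n$ matrix
$$c_{ki}=2M\,\mathbf 1_{\{i=k\}}+J/n$$
sums to $L$.

**Step 1: random swaps.** Let $X^+,X^-$ be independent copies of $X$, and let $\sigma$ be an independent uniform element of $\{+,-\}^n$. Put $X^\sigma=(X_1^{\sigma_1},\dots,X_n^{\sigma_n})$, and define $F\in\mathbb R^{\mathcal H}$ by
$$F(h)=f(h(X^\sigma))-f(h(X^{-\sigma})).$$
Since $X^\sigma$ and $X^{-\sigma}$ are independent copies of $X$, Jensen's inequality gives
$$\Delta\le\mathbb E\max F.\tag{3}$$

From now on we condition on $X^+$ and $X^-$, so that $F$ is an odd function of $\sigma$ alone. With fresh independent uniform signs $\tau_i$ and copies $\zeta_i$ of $\zeta$, put
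$$V_i(h)=\langle\zeta_i,h(X_i^{\tau_i})\rangle .$$
The $V_i$ are symmetric, and independent of each other and of $\sigma$.

**Step 2: the effect of one swap.** Let $\partial_kF=\frac12(F|_{\sigma_k=+}-F|_{\sigma_k=-})$. With $u_i^\pm=h(X_i^\pm)$,
$$\partial_kF(h)=\tfrac12D^k_{u_k^+u_k^-}f(u^\sigma)+\tfrac12D^k_{u_k^+u_k^-}f(u^{-\sigma}).$$
By (A), the right side is $M$-Lipschitz in each of $u_k^+$ and $u_k^-$. Every other $u_i^\pm$ occurs in just one of the two terms, so by (B) the right side is $\frac{J}{2n}$-Lipschitz in it.

For $h,g\in\mathcal H$, put $\delta_i^\pm=\|h(X_i^\pm)-g(X_i^\pm)\|$. Changing the $2n$ variables one at a time, and then using the hypothesis on $\zeta$, we get for every $\sigma$
$$\partial_kF(h)-\partial_kF(g)\le\sum_ic_{ki}\,\frac{\delta_i^++\delta_i^-}{2}\le\sum_ic_{ki}\,\mathbb E|V_i(h)-V_i(g)|.\tag{4}$$

**Step 3: absorbing the signs.** For $0\le k\le n$, let $F_k$ be the average of $F$ over $\sigma_1,\dots,\sigma_k$. Then $F_0=F$, and $F_n=0$ because $F$ is odd. Moreover,
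$$F_{k-1}=F_k+\sigma_ka_k,$$
where $a_k$ is the average of $\partial_kF$ over $\sigma_1,\dots,\sigma_{k-1}$. Both $F_k$ and $a_k$ depend only on $\sigma_{k+1},\dots,\sigma_n$. By averaging, (4) holds with $a_k$ in place of $\partial_kF$. Define
$$\lambda_{ki}=L+\sum_{j=1}^kc_{ji},\qquad S_k=\mathbb E\max\Big(F_k+\sum_i\lambda_{ki}V_i\Big).$$

Fix $k\geq 1$ and $\sigma_{k+1},\dots,\sigma_n$. Apply Lemma 2 to the vectors $\lambda_{ki}V_i$, with
$$b=F_k,\qquad a=a_k,\qquad\varepsilon=\sigma_k,\qquad q_i=c_{ki}/\lambda_{ki}.$$
The hypothesis on $a$ is (4), and $\sum_iq_i\le\sum_ic_{ki}/L=1$. Since $(1-q_i)\lambda_{ki}=\lambda_{k-1,i}$, averaging the conclusion over the fixed signs gives $S_{k-1}\le S_k$.

The $V_i$ are centered, so Jensen's inequality gives $\mathbb E\max F\le S_0$. Also $\lambda_{ni}=2L$ for all $i$. Therefore
$$\mathbb E\max F\le S_0\le S_n=2L\;\mathbb E\max_h\sum_i\langle\zeta_i,h(X_i^{\tau_i})\rangle .$$
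Average over $X^+$ and $X^-$. Since $X^\tau$ has the law of $X$, (3) yields $\Delta\le2L\,\mathbb ER_\zeta(\mathcal H(X))$. ∎

This completes the proof of the Maurer–Pontil inequality (1).

## 3. Better constants

This section is not needed for Theorem 1. It records two variations of Step 3.

Maurer and Pontil note that (1) loses a factor of two for the sample mean, where $M=1/n$ and $J=0$. Starting with less noise removes this loss.

**Proposition 3.** *For $\zeta$ as in Theorem 1,*
$$\Delta\le\big(2M+2J+\sqrt{2MJ}\big)\,\mathbb ER_\zeta(\mathcal H(X)).$$

*Proof.* Take any $\lambda>J+\sqrt{2MJ}$, and use $\lambda_{ki}=\lambda+\sum_{j=1}^kc_{ji}$ in Step 3. Then
$$\sum_iq_i\le\frac{2M}{\lambda+2M}+\frac J\lambda\le1,$$
because the last inequality is equivalent to $\lambda(\lambda-J)\ge2MJ$. The argument now ends with the constant $\lambda+L$. Let $\lambda$ decrease to $J+\sqrt{2MJ}$. ∎

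The proof in [1] actually reaches the constant $\sqrt{2\pi}\sqrt{4M^2+J^2}$ before simplifying it. The next bound is at least as good, since $2M+J\le\sqrt2\sqrt{4M^2+J^2}$. It improves (1) by a factor of $\sqrt2$.

**Proposition 4.** $\ \Delta\le\sqrt\pi\,(2M+J)\,\mathbb EG(\mathcal H(X))$.

*Proof.* Condition on $X^+$ and $X^-$ as before. With independent standard Gaussian vectors $\gamma_{ki}^\pm$ in $\mathbb R^d$, put
$$W_k(h)=\frac{\sqrt{\pi L}}2\sum_{i,\pm}\sqrt{c_{ki}}\,\langle\gamma_{ki}^\pm,h(X_i^\pm)\rangle .$$
The first inequality in (4) and Cauchy–Schwarz give
$$a_k(h)-a_k(g)\le\Big(\frac L2\sum_{i,\pm}c_{ki}(\delta_i^\pm)^2\Big)^{1/2}=\mathbb E|W_k(h)-W_k(g)| .$$
Fix $\sigma_{k+1},\dots,\sigma_n$ and $W_1,\dots,W_{k-1}$, and apply Lemma 2 to the single vector $W_k$ with $q_1=1$. This shows that $\mathbb E\max(F_k+W_1+\dots+W_k)$ is nondecreasing in $k$. Hence $\mathbb E\max F\le\mathbb E\max\sum_kW_k$.

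The columns of $(c_{ki})$ sum to $L$, so
$$\sum_kW_k(h)=\frac{\sqrt\pi\,L}2\sum_{i,\pm}\langle\gamma_i^\pm,h(X_i^\pm)\rangle,$$
where the $\gamma_i^\pm=\sum_k\sqrt{c_{ki}/L}\;\gamma_{ki}^\pm$ are independent standard Gaussian vectors. The expected maximum of this process is at most $\frac{\sqrt\pi L}2\big(G(\mathcal H(X^+))+G(\mathcal H(X^-))\big)$. Average over $X^+$ and $X^-$, and use (3). ∎

## References

1. A. Maurer and M. Pontil, *Uniform concentration and symmetrization for weak interactions*, COLT 2019, PMLR 99, 2372–2387; arXiv:1902.01911. Numbering follows the arXiv version.
2. A. Maurer, *Uniform estimation beyond the mean*, arXiv:1503.02163, 2015.
3. R. van Handel, *On the subgaussian comparison theorem*, arXiv:2512.18588, 2025.
4. *A very short proof of the subgaussian convex-order comparison theorem*, arXiv:2610.07876, 2026.
5. P. L. Bartlett and S. Mendelson, *Rademacher and Gaussian complexities: risk bounds and structural results*, J. Mach. Learn. Res. 3 (2002), 463–482.
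6. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
7. S. Clémençon, G. Lugosi and N. Vayatis, *Ranking and empirical minimization of U-statistics*, Ann. Statist. 36 (2008), 844–874.
8. R. Meir and T. Zhang, *Generalization error bounds for Bayesian mixture algorithms*, J. Mach. Learn. Res. 4 (2003), 839–860.
9. A. Maurer, *A vector-contraction inequality for Rademacher complexities*, Algorithmic Learning Theory, 2016.
10. C. Stein, *Approximate Computation of Expectations*, Institute of Mathematical Statistics, 1986.
11. S. J. Szarek, *On the best constants in the Khinchin inequality*, Studia Math. 58 (1976), 197–208.
12. W. Bednorz and R. Latała, *On the boundedness of Bernoulli processes*, Ann. of Math. 180 (2014), 1167–1203.
13. W. Bednorz and R. Martynek, *On a contraction property of Bernoulli canonical processes*, arXiv:1812.04399, 2018.
14. A. Kalai and S. Vempala, *Efficient algorithms for online decision problems*, J. Comput. System Sci. 71 (2005), 291–307.
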